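\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\spn}{\operatorname{span}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\g}{\gamma}

\begin{document}

\title{Degree-one maps and the span of the Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Boyer, Rolfsen and Wang asked whether the degree of the Jones polynomial is monotone under degree-one maps of knot exteriors. We show that it is not, even for hyperbolic knots with the same Alexander invariant. Long twist knots are dominated by such knots whose Jones polynomials have, asymptotically, at most half the span. The same maps increase braid index and arc index by arbitrarily large factors.
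\end{abstract}

\maketitle

\section{Introduction}

A manifold that admits a degree-one map onto another is expected to be the more complicated of the two; see \cite{wang} for a survey in dimension three. For knot exteriors this expectation is borne out by the genus, the simplicial volume, the Alexander invariant and the $A$-polynomial. M.~Boileau, S.~Boyer, D.~Rolfsen and S.~Wang list three invariants for which it was undecided: the bridge number, the crossing number and the degree of the Jones polynomial \cite[Section 1.2]{BBRW}. The last two problems are related. The span of the Jones polynomial is a lower bound for the crossing number, and the bound is attained by alternating knots. If the span were monotone, then the crossing number problem would be solved for every alternating target.

We prove that the span is not monotone. Given any family of knots $k_q$ obtained by twisting $q$ times about an unknotted circle, we construct hyperbolic knots $\tilde k_q$ whose exteriors map with degree one onto those of $k_q$, and whose arc indices and braid indices grow sublinearly in $q$ (see Theorem \ref{main}). When two strands are twisted, the span of the Jones polynomial of $\tilde k_q$ is at most $q+o(q)$, while that of an alternating family $k_q$ grows like $2q$. If the two strands are oppositely oriented, then $\tilde k_q$ and $k_q$ also have the same Alexander invariant. We do not settle the problems about bridge number and crossing number.

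By work of A.~Kawauchi \cite{kaw1,kaw2} and of D.~Silver and W.~Whitten \cite{SW}, every knot is dominated by hyperbolic knots with the same Alexander invariant. Those theorems do not assert that any invariant becomes smaller. The braid index and arc index of satellite knots were studied by I.~Nutt \cite{nutt} and by H.\,J.~Lee and H.~Takioka \cite{LT}, whose results show that a companion knot can absorb twisting of the pattern. The same phenomenon underlies our examples.

\section{Statement of results}

Knots are oriented and lie in $S^3$. We write $E(k)$ for the exterior of a knot $k$, and $m,l\subset\partial E(k)$ for its meridian and preferred longitude. The \emph{Alexander invariant} of $k$ is the first homology of the infinite cyclic cover of $E(k)$, regarded as a $\mathbb Z[t^{\pm1}]$-module.

\begin{defn}
A knot $k'$ \emph{$1$-dominates} a knot $k$ if there is a map $E(k')\to E(k)$ that restricts to a homeomorphism of the boundaries taking $m'$ to $m$ and $l'$ to $l$. As in \cite{SW}, we then write $k'\succeq_1 k$.
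\end{defn}

Such a map has degree one, and so it induces an epimorphism of knot groups. The relation $\succeq_1$ is transitive.

Let $J_N(k)\in\mathbb Z[t^{\pm1}]$ be the colored Jones polynomial associated with the $(N+1)$-dimensional representation of $\mathfrak{sl}_2$, normalized to equal $1$ on the unknot. Thus $J_1(k)$ is the Jones polynomial $V(k)$. The \emph{span} of a Laurent polynomial is the difference between its highest and lowest exponents. This is the sense in which we understand ``degree'' in the problem of \cite{BBRW}, since the highest exponent alone can be lowered by connected sum with a left-handed trefoil.

A \emph{rectangular diagram} is a knot diagram made of horizontal and vertical segments in which the vertical segment passes over at each crossing. The \emph{arc index} $\alpha(k)$ is the least number of vertical segments in a rectangular diagram of $k$. It is related to the braid index $b(k)$ by the inequality $2b(k)\le\alpha(k)$ \cite{cromwell}.

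Suppose that a circle $c\subset S^3\setminus k$ bounds a disk $D$ that meets $k$ transversely in $\eta\ge2$ points. Surgery on $c$ with coefficient $-1/q$ puts $q$ right-handed full twists into the strands that pass through $D$. We denote the resulting knot by $k_q$.

\begin{thm}\label{main}
Let $k$, $c$ and $\eta$ be as above. There are hyperbolic knots $\tilde k_q$, defined for all sufficiently large $q$, such that:
\begin{itemize}
\item[\rm(i)] $\tilde k_q\succeq_1 k_q$;
\item[\rm(ii)] if $\lk(k,c)=0$, then $\tilde k_q$ and $k_q$ have isomorphic Alexander invariants;
\item[\rm(iii)] $\alpha(\tilde k_q)/q$ and $b(\tilde k_q)/q$ tend to $0$ as $q\to\infty$;
\item[\rm(iv)] for every $N\ge1$,
\[
\limsup_{q\to\infty}\ \frac{\spn J_N(\tilde k_q)}{q}\ \le\ \frac{N^2\eta^2}{4}.
\]
\end{itemize}
\end{thm}

The twist knots $4_1,6_1,8_1,\dots$ form such a family, with $\eta=2$ and $\lk(k,c)=0$. They are all hyperbolic \cite{menasco}.

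\begin{cor}\label{twist}
Let $\epsilon>0$. For all sufficiently large $q$, the twist knot $k_q$ with $2q+2$ crossings is $1$-dominated by a hyperbolic knot $\tilde k_q$ that has the same Alexander invariant and satisfies
\[
\spn V(\tilde k_q)<\big(\tfrac12+\epsilon\big)\spn V(k_q),\qquad
b(\tilde k_q)<\epsilon\, b(k_q),\qquad
\alpha(\tilde k_q)<\epsilon\,\alpha(k_q).
\]
\end{cor}

The failure is not special to twist knots, and passing to a higher color does not repair it.

\begin{cor}\label{alt}
Let $M\ge1$, and choose a crossing in a reduced alternating knot diagram. Replace the crossing by $2q+1$ half-twists so that the diagram remains alternating. If $q$ is sufficiently large, then the resulting knot $k_q$ is $1$-dominated by a hyperbolic knot $\tilde k_q$ such that $\spn J_N(\tilde k_q)<\spn J_N(k_q)$ for $N=1,\dots,M$.
\end{cor}

Both corollaries are proved at the end of Section 3. There we also give a small non-hyperbolic example that can be checked by hand.

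\section{Proof of Theorem \ref{main}}

In outline, we replace $c$ by an unknot $\g$ that runs $w$ times along $c$. The knot obtained by twisting $n$ times about $\g$ dominates the knot obtained by twisting $nw^2$ times about $c$. A full twist on $p$ strands contributes at most $p$ to the growth of the arc index, and at most $p(p+2)/4$ to the growth of the span. Passing from $c$ to $\g$ multiplies $p$ by $w$ and divides the number of twists by $w^2$, so the terms that are linear in $p$ become negligible when $w$ is large.

To obtain hyperbolic knots we use a technique of Silver and Whitten \cite{SW}: we arrange for the knot and the twisting circle to form a hyperbolic link, and then apply Thurston's hyperbolic surgery theorem. Here this must be done without adding any strands through the twisting disk. We accomplish it with theorems of R.~Myers \cite{myers} and Kawauchi \cite{kaw1,kaw2}.

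The first lemma will be used twice.

\begin{lem}\label{replace}
Suppose that $E(k')=Z\cup Y'$ and $E(k)=Z\cup Y$, where $Y'$ and $Y$ are attached to $Z$ along the same surface. Let $f\colon E(k')\to E(k)$ be a map that is the identity on $Z$ and carries $Y'$ into $Y$. Assume that $f$ restricts to an orientation-preserving homeomorphism $\partial E(k')\to\partial E(k)$ taking $m'$ to $m$. Then $k'\succeq_1 k$, and $f$ lifts to the infinite cyclic covers.

If the lift induces an isomorphism from the homology of the preimage of $Y'$ to that of the preimage of $Y$, then $k'$ and $k$ have isomorphic Alexander invariants.
\end{lem}

\begin{proof}
Since $f$ preserves the meridian, it induces an isomorphism on first homology. Hence it takes the null-homologous curve $l'$ to $l^{\pm1}$, and the sign is positive because orientation is preserved. It also follows that the infinite cyclic cover of $E(k')$ is the pullback of that of $E(k)$. The lift of $f$ is equivariant, and it is the identity over $Z$. The last assertion now follows from the Mayer--Vietoris sequence and the five lemma.
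\end{proof}

Let $W$ be a thin tubular neighborhood of $c$ that misses $k$ and meets $D$ in an annulus. Given $w\ge1$, take $w$ parallel, coherently oriented copies of $D$ with boundaries in $\Int W$. Join each copy to the next by a half-twisted band in $\Int W$, as in the standard Seifert surface of the closed braid $\sigma_1\cdots\sigma_{w-1}$. The union is an oriented disk $\Delta$ that meets $k$ transversely in $w\eta$ points. Let $\g=\partial\Delta$, and let $k(\g,n)$ be the knot obtained from $k$ by $(-1/n)$-surgery on $\g$.

The next proof combines the homology calculation for surgery in a solid torus \cite{gordon} with the well-known fact that a satellite dominates its pattern \cite{BBRW}.

\begin{lem}\label{cable}
For every $n\ge0$, we have $k(\g,n)\succeq_1 k_{nw^2}$. If $\lk(k,c)=0$, then the two knots have isomorphic Alexander invariants.
\end{lem}

\begin{proof}
Let $\mu,\lambda\subset\partial W$ be the meridian and preferred longitude of $c$, and let $\mu_\g,\lambda_\g$ be those of $\g$. The group $H_1(W\setminus\g)$ is free abelian on $\lambda$ and $\mu_\g$. A meridian disk of $W$ and the surface $\Delta\cap W$ give the relations
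\[
\mu=w\mu_\g,\qquad \lambda_\g=w\lambda .
\]
Let $Y'$ be the result of $(-1/n)$-surgery on $\g$ in $W$. The surgery imposes the relation $\mu_\g=n\lambda_\g$. Therefore $H_1(Y')$ is infinite cyclic, generated by $\lambda$, and the kernel of $H_1(\partial W)\to H_1(Y')$ is generated by $\mu-nw^2\lambda$. Since $\g$ is unknotted, the union of $Y'$ with the solid torus $U=S^3\setminus\Int W$ is the $3$-sphere. Hence $Y'$ is a knot exterior, and it has the homology of a circle.

Surgery on $c$ with coefficient $-1/(nw^2)$ replaces $W$ by a solid torus $Y$ whose meridian is $\mu-nw^2\lambda$. By the previous paragraph, the homomorphism $\pi_1(\partial W)\to\pi_1(Y)$ extends to $\pi_1(Y')$. As $Y$ is aspherical, the identity map of $\partial W$ extends to a map $Y'\to Y$, and this map induces an isomorphism on homology. Extend it by the identity over the exterior $Z$ of $k$ in $U$. Lemma \ref{replace} shows that $k(\g,n)\succeq_1k_{nw^2}$.

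If $\lk(k,c)=0$, then $\lambda$ is null-homologous in both knot exteriors. Since $\lambda$ generates $H_1(Y')$ and $H_1(Y)$, the preimages of $Y'$ and $Y$ in the infinite cyclic covers consist of disjoint copies of $Y'$ and $Y$. Thus the last assertion of Lemma \ref{replace} applies.
\end{proof}

A compact, connected, orientable $3$-manifold with nonempty boundary is \emph{excellent} if it is irreducible and boundary-irreducible, it is not a ball, and every properly embedded incompressible surface of Euler characteristic zero in it is boundary parallel. By Thurston's hyperbolization theorem \cite{thurston}, a link with excellent exterior is hyperbolic. We need the following two results of Myers \cite[Theorem 1.1 and Lemma 2.1]{myers}.

\begin{prop}[Myers]\label{myers}
Let $X$ be a compact, connected, orientable $3$-manifold with nonempty boundary.
\begin{itemize}
\item[\rm(a)] If $\partial X$ contains no sphere, then every properly embedded arc in $X$ is homotopic, relative to its endpoints, to an arc with excellent exterior.
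\item[\rm(b)] Let $S\subset X$ be a properly embedded two-sided surface, each component of which has negative Euler characteristic. Let $X'$ be the result of splitting $X$ along $S$, and let $S'\subset\partial X'$ be the union of the two copies of $S$. If every component of $X'$ is excellent, and if both $S'$ and the closure of $\partial X'\setminus S'$ are incompressible in $X'$, then $X$ is excellent.
\end{itemize}
\end{prop}

We also need a special tangle. Theorem 1.1 of \cite{kaw2}, applied to the trivial $2$-string tangle, provides an imitation of that tangle whose exterior has a hyperbolic double and is therefore excellent. Parts (b) and (c) below are general properties of Kawauchi's imitation maps \cite{kaw1,kaw2}.

\begin{prop}[Kawauchi]\label{kawauchi}
Let $(B,\tau)$ be the trivial $2$-string tangle. There are a $2$-string tangle $(B,\tau^*)$ and a map $g\colon(B,\tau^*)\to(B,\tau)$ such that:
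\begin{itemize}
\item[\rm(a)] the exterior $E(\tau^*)$ is excellent;
\item[\rm(b)] $g$ is the identity on $\partial B$, maps a tubular neighborhood of $\tau^*$ homeomorphically onto one of $\tau$, and maps $E(\tau^*)$ to $E(\tau)$;
\item[\rm(c)] for every covering space of $E(\tau)$, the lift of $g$ to the pulled-back covering space of $E(\tau^*)$ induces an isomorphism on homology.
\end{itemize}
\end{prop}

By (b), the arcs of $\tau^*$ join the same pairs of endpoints as those of $\tau$. Hence replacing $\tau$ by $\tau^*$ in a knot produces a knot.

\begin{lem}\label{hyperbolic}
There is a ball $B\subset S^3\setminus\Delta$ that meets $k$ in a trivial $2$-string tangle $\tau$ and has the following property. If $k^*$ is obtained from $k$ by replacing $\tau$ with $\tau^*$, then the link $k^*\cup\g$ is hyperbolic.
\end{lem}

\begin{proof}
Set $p=w\eta$, so that $p\ge2$. The closed complement of a regular neighborhood of $\Delta$ is a ball $B_0$ that meets $k$ in a tangle $\tau_0$ of $p$ arcs. The boundary of the exterior $E(\tau_0)$ is a connected surface of genus $p$. Choose two points of this surface that lie on distinct meridian circles of $\tau_0$ in $\Int B_0$. By Proposition \ref{myers}(a), they are joined by a properly embedded arc $a\subset E(\tau_0)$ with excellent exterior.

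Prolong both ends of $a$ radially until they reach $\tau_0$, and let $B\subset\Int B_0$ be a regular neighborhood of the prolonged arc. The ball $B$ meets $k$ in two short arcs, one at each end of $a$, and these form a trivial tangle $\tau$. Form $k^*$, and let $X$ be the exterior of $k^*\cup\g$.

The surfaces $P=\Delta\cap X$ and $F=\partial B\cap X$ are disjoint, two-sided and properly embedded. Their Euler characteristics are $1-p$ and $-2$. Splitting $X$ along $S=P\cup F$ gives two components. One is $E(\tau^*)$. The other is the exterior in $B_0$ of the union of $\tau_0$ and the prolonged arc, and so it is homeomorphic to the exterior of $a$ in $E(\tau_0)$. Both are excellent.

The boundary of $E(\tau^*)$ consists of a copy of $F$ and two annuli. The boundary of the other component consists of a copy of $F$, two copies of $P$, and annuli that lie in $\partial X$. None of these subsurfaces is a disk. Consequently the curves that separate them are essential in the closed boundary surfaces, and each subsurface is $\pi_1$-injective in the closed surface that contains it. The closed surfaces are incompressible, because the two components are boundary-irreducible. Hence all of the subsurfaces are incompressible. By Proposition \ref{myers}(b), $X$ is excellent.
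\end{proof}

The next two lemmas estimate the effect of twisting. In both of them, $K$ is any knot that meets a disk transversely in $p\ge2$ points, and $K_n$ is obtained by inserting $n\ge0$ right-handed full twists at the disk. We use a diagram of $K$ in which a neighborhood of the disk appears as a box. The box is crossed from left to right by $p$ parallel strands and meets no other part of the diagram.

\begin{lem}\label{arc}
There is a constant $C$, independent of $n$, such that $\alpha(K_n)\le pn+C$.
\end{lem}

\begin{proof}
By a planar isotopy, we can make the diagram rectangular while keeping the strands in the box horizontal. Inside the box, interrupt the top strand with a vertical segment that descends over the other $p-1$ strands, and continue it horizontally as the new bottom strand. Performing this step $p$ times, from left to right, produces a full twist. The reflected step, which lifts the bottom strand over the others, produces a full twist of the opposite hand. We use whichever step gives a right-handed twist.

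After $pn$ steps the strands are in their original order, but they have been displaced vertically. We can choose the heights so that they remain inside the box. A further $p$ vertical segments return the strands to their original heights without creating crossings. The result is a rectangular diagram of $K_n$ with $pn+p$ more vertical segments than the diagram of $K$.
\end{proof}

For the Jones polynomials we diagonalize the full twist. This is a standard device; compare \cite{CK}.

\begin{lem}\label{span}
For each $N\ge1$ there is a constant $C$, independent of $n$, such that
\[
\spn J_N(K_n)\ \le\ \frac{Np\,(Np+2)}{4}\,n+C .
\]
\end{lem}

\begin{proof}
Put $t=A^{-4}$. Up to a unit $\pm A^i$ and a factor depending only on $N$, the polynomial $J_N(K_n)$ is the Kauffman bracket of the $N$-parallel of a diagram of $K_n$, with a Jones--Wenzl idempotent inserted. We place the idempotent outside the box.

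The part of the diagram outside the box defines a linear functional $\phi$ on the Temperley--Lieb algebra on $Np$ strands over $\mathbb Q(A)$. It does not depend on $n$. The bracket in question is $\phi(\theta^n)$, where $\theta$ is the framed full twist. The algebra is semisimple, with central idempotents $e_j$ indexed by the integers $j$ such that $0\le j\le Np$ and $j\equiv Np \pmod 2$. Moreover,
\[
\theta=\sum_j(-1)^jA^{j(j+2)}e_j ;
\]
see \cite[Chapters 13 and 14]{lickorish}. Therefore
\[
\phi(\theta^n)=\sum_j(-1)^{jn}A^{nj(j+2)}\phi(e_j).
\]
The $\phi(e_j)$ are finitely many rational functions of $A$, independent of $n$. Choose $d\ge0$ such that none of them has a pole of order greater than $d$ at $0$ or at $\infty$. Then every exponent of the Laurent polynomial $\phi(\theta^n)$ lies between $-d$ and $nNp(Np+2)+d$. Dividing by $4$ gives the estimate in the variable $t$.
\end{proof}

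We can now construct the knots $\tilde k_q$. Fix $w\ge1$ and an integer $r$ with $0\le r<w^2$. The circle $c$ bounds a disk that meets $k_r$ in $\eta$ points, and $\lk(k_r,c)=\lk(k,c)$. Thus the constructions above apply with $k_r$ in place of $k$. Lemma \ref{hyperbolic} yields a hyperbolic link $k_r^*\cup\g$, depending on $w$ and $r$, in which $\g$ bounds a disk $\Delta$ that meets $k_r^*$ in exactly $w\eta$ points. For $q=nw^2+r$ with $n\ge0$, define
\[
K(w,q)=k_r^*(\g,n).
\]

We first verify statements (i) and (ii) for all of the knots $K(w,q)$. The twisting takes place near $\Delta$, away from the ball $B$. Hence $K(w,q)$ is obtained from $k_r(\g,n)$ by replacing $\tau$ with $\tau^*$. Extend the map $g$ of Proposition \ref{kawauchi} by the identity outside $B$, and apply Lemma \ref{replace} with $Y'=E(\tau^*)$ and $Y=E(\tau)$. Its hypotheses hold by parts (b) and (c) of the proposition. Together with Lemma \ref{cable}, this gives
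\[
K(w,q)\ \succeq_1\ k_r(\g,n)\ \succeq_1\ (k_r)_{nw^2}=k_q .
\]
The first domination always preserves the Alexander invariant. The second does so when $\lk(k,c)=0$.

Next we choose $w$ as a function of $q$. For fixed $w$ there are only finitely many values of $r$. We apply Lemmas \ref{arc} and \ref{span} to each of the knots $k_r^*$, with $p=w\eta$ and $n\le q/w^2$. This gives a constant $C_w$ such that, for all $q\ge0$ and all $N\le w$,
\begin{equation}\label{bounds}
\alpha(K(w,q))\le\frac{\eta}{w}\,q+C_w,\qquad
\spn J_N(K(w,q))\le\Big(\frac{N^2\eta^2}{4}+\frac{N\eta}{2w}\Big)q+C_w .
\end{equation}
By the hyperbolic surgery theorem \cite{thurston}, all but finitely many fillings of one cusp of a hyperbolic link exterior are hyperbolic. Hence, for fixed $w$, the knot $K(w,q)$ is hyperbolic for all large $q$. Choose integers $Q_1<Q_2<\cdots$ such that $Q_w\ge wC_w$ and such that $K(w,q)$ is hyperbolic whenever $q\ge Q_w$. Set
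\[
\tilde k_q=K(w,q)\qquad\text{for } Q_w\le q<Q_{w+1}.
\]
These knots are hyperbolic, and they satisfy (i) and (ii).

It remains to prove (iii) and (iv). For $Q_w\le q<Q_{w+1}$ and $N\le w$, the inequalities \eqref{bounds} give
\[
\frac{2b(\tilde k_q)}{q}\le\frac{\alpha(\tilde k_q)}{q}\le\frac{\eta+1}{w},\qquad
\frac{\spn J_N(\tilde k_q)}{q}\le\frac{N^2\eta^2}{4}+\frac{N\eta+2}{2w}.
\]
Since $w\to\infty$ as $q\to\infty$, both statements follow. This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{twist}]
Let $k\cup c$ be the Whitehead link, with chirality chosen so that $k_1$ is the figure-eight knot. Then $\eta=2$ and $\lk(k,c)=0$, and $k_q$ is the twist knot with $2q+2$ crossings.

Let $P_q(v,z)$ be the HOMFLY polynomial of $k_q$, with the skein relation $v^{-1}P_+-vP_-=zP_0$. The crossings in the twist region are negative. Changing one of them gives $k_{q-1}$, and smoothing it gives the positive Hopf link. Hence $P_q=v^{-2}P_{q-1}+v^2-1-z^2$. Since $P_0=1$, we have
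\[
P_q=v^{-2q}+(v^2-1-z^2)(1+v^{-2}+\cdots+v^{2-2q}).
\]
The span of $P_q$ in $v$ is $2q+2$. The Morton--Franks--Williams inequality \cite{FW,morton} states that this span is at most $2b(k_q)-2$. Thus $b(k_q)\ge q+2$, and so $\alpha(k_q)\ge2q+4$. Substituting $v=t$ and $z=t^{1/2}-t^{-1/2}$ shows that the extreme terms of $V(k_q)$ are $t^{-2q}$ and $t^2$, so that $\spn V(k_q)=2q+2$.

On the other hand, Theorem \ref{main} gives $\spn V(\tilde k_q)\le q+o(q)$, while $b(\tilde k_q)$ and $\alpha(\tilde k_q)$ are $o(q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alt}]
The knots $k_q$ are obtained by twisting two strands. After taking mirror images if necessary, we can assume that the twists are right-handed. If the given diagram has $s$ crossings, then $k_q$ has a reduced alternating diagram with $s+2q$ crossings. For a knot with a reduced alternating diagram of $x$ crossings, the span of $J_N$ is $xN(N+1)/2$ \cite{le}. Hence $\spn J_N(k_q)\ge(N^2+N)q$. Theorem \ref{main}(iv) gives $\spn J_N(\tilde k_q)\le N^2q+o(q)$ for each of $N=1,\dots,M$.
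\end{proof}

\begin{ex}
If hyperbolicity is not required, then the span drops already for a small twist knot. Let $k_q$ be as in Corollary \ref{twist}, regarded as a pattern in the solid torus $U$, and let $K$ be the satellite with this pattern and with companion $T$. As in Lemma \ref{cable}, we have $K\succeq_1k_q$. In the skein module of $U$, the pattern is a combination of the colors $0$ and $2$. Hence $V(K)=u+u't^{-2q}J_2(T)$, where $u$ and $u'$ depend on neither $q$ nor $T$. Taking $T$ to be trivial and $q=0,1$ determines them:
\[
V(K)=1+\frac{1-t^3}{1+t}\,\big(t^{-2q}J_2(T)-1\big).
\]
The right-handed trefoil has $J_2(T)=t^2+t^5-t^7+t^8-t^9-t^{10}+t^{11}$. With $q=5$ we obtain
\[
V(K)=t^{-8}-t^{-7}+t^{-6}-t^{-5}+t^{-4}-2t^{-3}+2t^{-2}-3t^{-1}+3-2t+3t^2-t^3 .
\]
Thus $\spn V(K)=11$, whereas $\spn V(k_5)=12$.
\end{ex}

\end{document}
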